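\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}
\newtheorem*{Notation}{Notation}

\newcommand{\Hgr}{\mathsf{H}}
\newcommand{\Cgr}{\mathsf{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Xx}{\mathbb{X}}
\newcommand{\Yy}{\mathbb{Y}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Gg}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Pers}{\operatorname{Pers}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}

\title{Dualities in Persistent (Co)Homology without Finiteness}
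\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Silva, Morozov and Vejdemo-Johansson showed that the absolute and relative persistent homology and cohomology of a finite filtered complex determine one another. We remove the finiteness hypothesis. For any filtered space, over any totally ordered set and any field, we define barcodes for all four modules and prove the duality relations between them. We also show that the two cohomology modules always determine each other up to isomorphism. If the homology groups have countable dimension, the barcode is a complete invariant of both cohomology modules, although these need be neither sums nor products of intervals. Over the real line, and for fields of size at most the continuum, we find the exact range of dimensions in which the barcode is complete. In countable dimension we decide, for every index set, which of the four modules determine which others.
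\end{abstract}

\maketitle

\section{Introduction}

Persistent homology describes a function through the topology of its sublevel sets, and a metric space through the complexes built on it at all scales. A computer only meets finite examples, but the objects being approximated are seldom finite. A sublevel set of a smooth function on the plane can have infinitely many holes, and infinitely many of them can survive from one level to another. It is natural to ask how much of the finite theory holds for such filtrations.

We ask this about the duality theorem of de Silva, Morozov and Vejdemo-Johansson \cite[Propositions 2.3 and 2.4]{DMV}. A filtered space $\Xx$ with total space $X_\infty$ gives rise to four persistence modules:
\[
\begin{array}{c|cc}
 & \text{homology} & \text{cohomology}\\ \hline
\text{absolute} & \Hgr_*(\Xx) & \Hgr^*(\Xx)\\
\text{relative} & \Hgr_*(X_\infty,\Xx) & \Hgr^*(X_\infty,\Xx)
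\end{array}
\]
For a finite complex the theorem translates any one of the four barcodes into the other three. Since each module is a direct sum of intervals \cite{ZC}, the modules themselves determine one another.

The closest later work is by Bauer and Schmahl \cite{BS}. They work over any totally ordered set, and use the long exact sequence of a pair to identify natural pieces of the absolute and relative modules. Their passage from these pieces to barcodes goes through interval decompositions. Bauer, Lenzen and Lesnick \cite{BLL} extend the duality to several parameters, for complexes of finite rank. Interval decompositions exist for pointwise finite-dimensional modules \cite{CB,BCB}. For \emph{q-tame} modules, whose maps between distinct indices have finite rank, there are substitutes \cite{CSGO,CCS,Schmahl}. In general there is no decomposition to appeal to.

We define barcodes without one, and prove that:
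\begin{itemize}
\item the barcode relations of \cite{DMV} hold for every filtered space, provided an infinite multiplicity is dualized like the dimension of a vector space;
\item absolute and relative persistent cohomology always determine each other;
\item if the homology groups have countable dimension, the barcode determines both cohomology modules, and even the persistent cochain complex up to chain homotopy equivalence;
\item the two homology modules determine each other, for all filtered spaces, if and only if the index set is well-ordered.
\end{itemize}
The third item is the main point. The cohomology of a filtered countable graph can already have a diffuse part, which contains no interval summand. We show that in countable dimension the bars dictate what this part is. The last item shows that the full equivalence of all four modules is false over the real line. Theorem~\ref{thm:table} says exactly what remains of it.

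Our method borrows from the theory of pure-injective modules. The passage to injective objects in a functor category is due to Gruson and Jensen; see \cite{Prest}. Our staircases correspond to types over valuation and serial rings \cite{Ziegler,EH,Puninski}, and we count them in the manner of the dimension theory of injective modules \cite{GB}. We prove what we need from these sources.

\subsection{Outline of paper}
Section~\ref{sec:algebra} defines the barcodes, states the three theorems (in \ref{sub:theorems}) and proves the duality relations. Section~\ref{sec:class} shows that the barcode is complete in countable dimension. Section~\ref{sec:limits} treats larger dimensions and the two homology modules.

\section{Algebra}\label{sec:algebra}

Besides singular homology, we assume the basic facts about injective objects and injective hulls in Grothendieck categories \cite[Chapter V]{Stenstrom}.

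\subsection{Coefficients}
Fix a field $\kk$. A star denotes the vector space dual, and $\cc=2^{\aleph_0}$. If $\dim V=\kappa$, we write $\kappa^\vee=\dim V^*$. Thus $\kappa^\vee=\kappa$ for finite $\kappa$, while $\kappa^\vee=|\kk|^\kappa$ for infinite $\kappa$ by the Erd\H{o}s--Kaplansky theorem.

\subsection{Filtered spaces}
Let $T$ be a totally ordered set with a least element $-\infty$ and a greatest element $\infty\neq-\infty$. A \textbf{filtered space} $\Xx$ is an increasing family $(X_t)_{t\in T}$ of subspaces of a space $X_\infty$, with $X_{-\infty}=\emptyset$. Any filtration takes this form once two end points are adjoined. No continuity in $t$ is assumed. The setting of \cite{DMV} is $T=\{0,\dots,n\}$.

We say that $\Xx$ has \textbf{countable type} if every $\Hgr_d(X_t)$ has dimension at most $\aleph_0$. This covers all filtrations of countable CW complexes by subcomplexes, and all filtrations of second countable manifolds by open sets.

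The homology modules $t\mapsto\Hgr_d(X_t)$ and $t\mapsto\Hgr_d(X_\infty,X_t)$ are covariant functors from $T$ to vector spaces. The letters $M,N$ always denote covariant modules. By the universal coefficient theorem, the cohomology modules are their pointwise duals. An \textbf{interval} is a nonempty convex set $I\subset T$, and $\kk_I$ is its interval module, of either variance.

\begin{Example}
Our running example $\Ss$ is a graph filtered over the extended real line. It has a vertex $v_q$ for every rational $q\in[0,1]$, appearing at time $-q$. For $q>0$, an edge from $v_0$ to $v_q$ appears at time $q$.
\end{Example}

\subsection{Staircases}
Adjoin a symbol $\top>\infty$, at which all modules are declared to vanish. Let
\[
P=\{(a,b) : a\in T,\ b\in T\cup\{\top\},\ a<b\},
\]
ordered coordinatewise, and write $y\wedge z$ for the coordinatewise minimum. For $x=(a,b)\in P$ put
\[
W_M(x)=\Ker(M_a\to M_b),\qquad R_x=\{(s,t): s\le a<t\le b\}.
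\]
For $y\le x$ the structure maps of $M$ induce a map $W_M(y)\to W_M(x)$, which is zero unless $y\in R_x$.

A \textbf{staircase} with apex $x$ is a nonempty set $D\subset R_x$ which is closed upwards in $R_x$. We attach to it the vector space
\[
V_M(D)=W_M(x)\Big/\sum_{y\in R_x\setminus D}\Img\big(W_M(y)\to W_M(x)\big).
\]
For $y\in D$, the set $D_y=\{z\in D:z\le y\}$ is a staircase with apex $y$.

A \textbf{corner} of an interval $I$ is a pair $(a,b)\in P$ with $a\in I$ and $b$ above every element of $I$. The set $\hat I$ of corners is closed under $\wedge$. For $x\in\hat I$, the set $\hat I_x=\{y\in\hat I:y\le x\}$ is a staircase, which we call a \textbf{rectangle}.

The rectangles are exactly the staircases closed under $\wedge$. Indeed, such a staircase is a product $S\times S'$, and it equals $\hat I_x$ for
\[
I=\{u\in T: u\ge s\text{ for some }s\in S,\text{ and }u<t\text{ for all }t\in S'\}.
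\]
We call a staircase $D$ \textbf{diffuse} if no $D_y$ is a rectangle.

\subsection{Barcodes}\label{sub:barcodes}
The barcode of a contravariant module $Q$ counts its interval summands. Since $\operatorname{End}(\kk_I)=\kk$, a map $f:\kk_I\to Q$ fails to be a split monomorphism exactly when $gf=0$ for all $g:Q\to\kk_I$. Such maps form a subspace of $\Hom(\kk_I,Q)$. The multiplicity $\mu_Q(I)$ of $I$ in $\Pers(Q)$ is the codimension of that subspace. For finite $n$, we have $\mu_Q(I)\ge n$ if and only if $\kk_I^n$ is a direct summand of $Q$.

For a covariant module $M$, the multiplicity of $I$ in $\Pers(M)$ is the cardinal
\[
m_M(I)=\min_{x\in\hat I}\dim V_M(\hat I_x).
\]
This is a variant of the counting constructions in \cite{CSGO,CB}.

Suppose that $M$ is a direct sum of interval modules. Then $\dim V_M(\hat I_x)$ counts the summands $\kk_J$ such that $x\in\hat J$ and $J$ neither begins nor ends before $I$. As $x$ decreases, this set of summands shrinks, and each $J\ne I$ eventually leaves it. Hence
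\begin{equation}\label{eq:count}
\text{$m_M(I)$ is the number of summands $\kk_I$, whenever $m_M(I)$ is finite.}
\end{equation}
In particular, both definitions give the usual barcode for pointwise finite-dimensional modules. Infinitely many summands can accumulate at $I$ and give it infinite multiplicity. The remark in Section~\ref{sub:counter} shows that a mere list of summands cannot satisfy duality.

\begin{Example}
Let $M=\Hgr_0(\Ss)$. Write $Z[p,p']$ for the space of combinations of the $v_q$, $p\le q\le p'$, whose coefficients sum to zero. Then $W_M(s,t)=Z[-s,t]$ for $s\le0<t\le1$, and $W_M(s,t)=0$ for $t\le 0$. Take an irrational $r\in(0,1)$, the interval $I=(-r,r]$, and a corner $x=(a,b)\le(0,1)$. We find
\[
V_M(\hat I_x)=Z[-a,b]\big/\big(Z[-a,r]+Z[r,b]\big)\cong\kk .
\]
So each of these uncountably many intervals has multiplicity one.
\end{Example}

\subsection{The duality theorems}\label{sub:theorems}

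\begin{Notation}
As in \cite{DMV}, we split $\Pers=\Pers_0\cup\Pers_\infty$. Here $\Pers_\infty$ consists of the bars containing $-\infty$ or $\infty$. We obtain $\Pers^\vee$ by replacing each multiplicity $\kappa$ with $\kappa^\vee$. Regarding $\Hgr^d(X_\infty)$ as a constant module, we have natural maps
\[
\Hgr^d(X_\infty,\Xx)\xrightarrow{\ j^d\ }\Hgr^d(X_\infty)\xrightarrow{\ \rho^d\ }\Hgr^d(\Xx).
\]
Note that $j^d$ consists of structure maps of the relative module, and $\rho^d$ of structure maps of the absolute module.
\end{Notation}

\begin{Theorem}\label{thm:duality}
For every filtered space $\Xx$ and every $d$, the following hold.
\begin{enumerate}
\item $\Pers(\Hgr^d(\Xx))=\Pers(\Hgr_d(\Xx))^\vee$ and $\Pers(\Hgr^d(X_\infty,\Xx))=\Pers(\Hgr_d(X_\infty,\Xx))^\vee$.
\item $\Pers_0(\Hgr_d(\Xx))=\Pers_0(\Hgr_{d+1}(X_\infty,\Xx))$, and $I\mapsto T\setminus I$ is a multiplicity-preserving bijection from $\Pers_\infty(\Hgr_d(\Xx))$ to $\Pers_\infty(\Hgr_d(X_\infty,\Xx))$. The same holds in cohomology.
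\item The two cohomology modules determine each other:
\[
\Hgr^d(X_\infty,\Xx)\cong\Ker\rho^d\oplus\Coker\rho^{d-1},\qquad
\Hgr^d(\Xx)\cong\Coker j^d\oplus\Ker j^{d+1}.
\]
\end{enumerate}
\end{Theorem}

In the next two statements, modules and barcodes are compared in all degrees at once.

\begin{Theorem}\label{thm:complete}
For filtered spaces $\Xx,\Yy$ of countable type over $T$, the following are equivalent:
\begin{enumerate}
\item they have the same barcode, in any one of the four senses;
\item $\Hgr^*(\Xx)\cong\Hgr^*(\Yy)$;
\item $\Hgr^*(X_\infty,\Xx)\cong\Hgr^*(Y_\infty,\Yy)$;
\item the cochain complexes $\Cgr^*(\Xx)$ and $\Cgr^*(\Yy)$ are chain homotopy equivalent as complexes of persistence modules.
\end{enumerate}
Now let $T$ be the extended real line, $|\kk|\le\cc$, and $\kappa$ an infinite cardinal. Among filtered spaces with $\dim\Hgr_d(X_t)\le\kappa$ for all $d,t$, persistent cohomology is determined by its barcode if and only if $2^\kappa=\cc$.
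\end{Theorem}

We say that one of the four modules \emph{determines} another if any two filtered spaces for which the first modules are isomorphic also have isomorphic second modules.

\begin{Theorem}\label{thm:table}
Among filtered spaces of countable type over $T$:
\begin{enumerate}
\item each of the four modules determines both cohomology modules;
\item absolute homology determines relative homology if and only if $[a,\infty]$ is well-ordered for every $a>-\infty$;
\item each of the five remaining implications holds if and only if $T$ is well-ordered.
\end{enumerate}
Countable type is needed only for the implications from cohomology to homology.
\end{Theorem}

Theorem~\ref{thm:duality} is proved in the rest of this section. Theorem~\ref{thm:complete} is proved in Sections \ref{sub:cochains} and~\ref{sub:uncountable}, and Theorem~\ref{thm:table} in Section~\ref{sub:counter}.

\subsection{Injective objects}
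Let $\cG$ be the category of contravariant functors $G$ from $P$ to vector spaces such that $G(x)\to G(y)$ is zero whenever $y\le x$ and $y\notin R_x$. It is a Grothendieck category, with kernels, cokernels and sums computed pointwise.

A contravariant module $Q$ defines an object $E(Q)$ of $\cG$ by
\[
E(Q)(a,b)=\Coker(Q_b\to Q_a).
\]
The functor $E$ preserves direct sums. It is fully faithful, because $E(Q)(a,\top)=Q_a$ and this space maps onto every $E(Q)(a,b)$. We write $E_M=E(M^*)=W_M^*$.

If $D$ is a staircase or a set $\hat I$, let $\kk_D\in\cG$ be equal to $\kk$ on $D$, with identity maps, and zero elsewhere. Then $E(\kk_I)=\kk_{\hat I}$. For a staircase with apex $x$, the object $\kk_D$ has one generator at $x$, subject to vanishing on $R_x\setminus D$. Therefore
\begin{equation}\label{eq:hom}
\Hom(\kk_D,E_M)=V_M(D)^*.
\end{equation}

\begin{Lemma}\label{lem:inj}
For every $M$, the object $E_M$ is injective in $\cG$.
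\end{Lemma}

\begin{proof}
We have $\Hom(G,W_M^*)=(G\otimes_PW_M)^*$, where $\otimes_P$ is the tensor product of functors. So it suffices to show that $G\mapsto G\otimes_PW_M$ is exact on $\cG$.

First let $M=\kk_{[a,b)}$ with $x=(a,b)\in P$. Then $W_M$ has one generator at $x$, subject to vanishing at those $x'\ge x$ with $x\notin R_{x'}$. For such $x'$ the map $G(x')\to G(x)$ is zero. Hence $G\otimes_PW_M=G(x)$, which is exact in $G$.

By the finite decomposition theorem, every finitely presented module is a finite sum of modules $\kk_{[a,b)}$. Every module is a directed colimit of finitely presented ones. Directed colimits are exact and commute with $W$ and $\otimes_P$, so the lemma follows.
\end{proof}

\begin{Lemma}\label{lem:calculus}
Let $D$ be a staircase with apex $x$, and let $y,z\in D$.
\begin{enumerate}
\item The natural map $V_M(D_y)\to V_M(D)$ is injective. We treat it as an inclusion.
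\item $V_M(D_y)\cap V_M(D_z)$ equals $V_M(D_{y\wedge z})$ if $y\wedge z\in D$, and is zero otherwise.
\item If $y\ne x$, then $V_M(D\setminus D_y)=V_M(D)/V_M(D_y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply the exact functor $\Hom(-,E_M)$ to the exact sequences
\[
0\to\kk_{D_y}\to\kk_D,\qquad \kk_{D_y\cap D_z}\to\kk_{D_y}\oplus\kk_{D_z}\to\kk_D .
\]
Here $D_y\cap D_z$ is $D_{y\wedge z}$ if $y\wedge z\in D$, and is empty otherwise. A sequence of vector spaces is exact if its dual is, so \eqref{eq:hom} gives (1) and (2). Part (3) follows from the definition.
\end{proof}

By (1), the minimum defining $m_M(I)$ is attained at all sufficiently small corners.

Call an exact sequence $0\to M'\to M\to M''\to0$ \textbf{pure} if it stays exact under $W$. As $W$ is left exact, this just means that $W_M\to W_{M''}$ is onto.

\begin{Lemma}\label{lem:pure}
For a pure sequence, $M^*\cong M'^*\oplus M''^*$ and $m_M=m_{M'}+m_{M''}$. Moreover, $0\to V_{M'}(D)\to V_M(D)\to V_{M''}(D)\to0$ is exact for every staircase $D$.
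\end{Lemma}

\begin{proof}
The sequence $0\to E_{M''}\to E_M\to E_{M'}\to0$ is exact, and it splits by Lemma~\ref{lem:inj}. Since $E$ is fully faithful, the sequence of dual modules splits. Applying $\Hom(\kk_D,-)$ to the split sequence gives the last assertion. Taking $D=\hat I_x$, with $x$ small enough for all three modules, gives the formula for $m_M(I)$.
\end{proof}

\subsection{Homology and cohomology}
Call a staircase $D$ \textbf{regular} for $M$ if it is a rectangle or diffuse, and $\dim V_M(D_y)=\dim V_M(D)$ for all $y\in D$. Regularity passes from $D$ to each $D_y$.

Every staircase $D$ has some $D_y$ which is regular for two given modules. To find it, first pass to a rectangle $D_y$ if there is one. Then minimize the two dimensions in turn, using Lemma~\ref{lem:calculus}(1).

\begin{Lemma}\label{lem:generic}
Let $D$ be regular for $M$. There is a subspace $\Lambda\subset V_M(D)^*$ with $\dim\Lambda=\dim V_M(D)^*$ such that no nonzero element of $\Lambda$ vanishes on any $V_M(D_y)$. Consequently $\kk_D\otimes\Lambda$ embeds in $E_M$.
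\end{Lemma}

\begin{proof}
Write $V=V_M(D)$ and $\kappa=\dim V$. If $\kappa$ is finite, then every $V_M(D_y)$ equals $V$, and we take $\Lambda=V^*$. So let $\kappa$ be infinite.

We first find a set $Y\subset D$ with $|Y|\le\kappa$ such that every $V_M(D_y)$ contains $V_M(D_z)$ for some $z\in Y$. Let $(a,b)$ be the apex of $D$. For $(s,t)\in D$ put
\[
A_s=V_M(D_{(s,b)}),\qquad A'_t=V_M(D_{(a,t)}).
\]
These are two increasing chains of subspaces of $V$, and $V_M(D_{(s,t)})=A_s\cap A'_t$ by Lemma~\ref{lem:calculus}(2).

Suppose that $D$ is a rectangle. Any chain of subspaces of $V$ has a coinitial subfamily of size at most $\kappa$. Indeed, it has a strictly decreasing coinitial transfinite sequence, and vectors chosen from the successive differences are linearly independent. Choose indices for such subfamilies of $(A_s)$ and $(A'_t)$, and let $Y$ be the product of the two sets of indices.

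Suppose that $D$ is diffuse. Fix a basis of $V$, and let $\Phi$ range over the $\kappa$ subspaces spanned by finite subsets of it. For each $\Phi$, the pair $(A_s\cap\Phi,\,A'_t\cap\Phi)$ takes finitely many values as $(s,t)$ ranges over $D$. Choose one point of $D$ for each value, and let $Y$ be the set of all chosen points.

To see that this works, let $y\in D$. Using twice that $D$ is diffuse, we find three points $y_i=(s_i,t_i)\in D_y$ whose pairwise meets lie outside $D$. They are pairwise incomparable, so we may assume $s_1<s_2<s_3$ and $t_1>t_2>t_3$. The nonzero space $V_M(D_{y_3})$ lies in $A_{s_3}$. It meets $A_{s_2}$ trivially, because $(s_2,b)\wedge y_3=y_2\wedge y_3\notin D$. Thus $A_{s_2}\subsetneq A_{s_3}$, and likewise $A'_{t_2}\subsetneq A'_{t_1}$. Choose $\Phi$ so that both inclusions remain strict after intersecting with $\Phi$. Let $z=(s,t)\in Y$ be the point chosen for $\Phi$ and the value taken at $y_2$. Then $s<s_3$ and $t<t_1$, so $z\le y$, as required.

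Now well-order $Y\times\kappa$ in type $\kappa$. Each $V_M(D_z)$ has dimension $\kappa$, so we can recursively choose linearly independent vectors $u_{z,\alpha}\in V_M(D_z)$ for $(z,\alpha)\in Y\times\kappa$. For $f\in\kk^\kappa$, let $\varphi_f\in V^*$ send every $u_{z,\alpha}$ to $f(\alpha)$ and vanish on a fixed complement of their span. The functionals $\varphi_f$ form the required space $\Lambda$.

Finally, \eqref{eq:hom} gives a map $\kk_D\otimes\Lambda\to E_M$. Its kernel at $y\in D$ consists of the elements of $\Lambda$ which vanish on $V_M(D_y)$, so it is zero.
\end{proof}

\begin{Proposition}\label{prop:pointwise}
For every $M$ and every interval $I$, we have $\mu_{M^*}(I)=m_M(I)^\vee$.
\end{Proposition}

\begin{proof}
Choose a corner $x$ at which the minimum $m_M(I)$ is attained. Then $\hat I_x$ is regular. By Lemma~\ref{lem:inj}, the restriction map
\[
\pi:\Hom(\kk_I,M^*)=\Hom(\kk_{\hat I},E_M)\longrightarrow \Hom(\kk_{\hat I_x},E_M)=V_M(\hat I_x)^*
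\]
is onto. The object $\kk_{\hat I}$ is also injective, because $\kk_I$ is a dual module. So $f:\kk_I\to M^*$ is a split monomorphism if and only if $E(f)$ is nonzero at every $y\in\hat I$. It is enough to test $y\le x$, since a map which vanishes at $y$ vanishes at $y\wedge x$.

The maps which are not split monomorphisms therefore form the space $\pi^{-1}(O)$, where $O$ is the subspace of functionals vanishing on some $V_M(\hat I_y)$ with $y\le x$. Hence $\mu_{M^*}(I)$ is the codimension of $O$ in $V_M(\hat I_x)^*$. This is at most $m_M(I)^\vee$. It is also at least $m_M(I)^\vee$, because the space $\Lambda$ of Lemma~\ref{lem:generic} meets $O$ trivially.
\end{proof}

\subsection{Absolute and relative}
Following \cite{BS}, we cut the long exact sequence of the pair into pieces. Let $K^d$, $F^d$ and $L^d$ be the kernel, image and cokernel of the map from $\Hgr_d(\Xx)$ to the constant module $\Hgr_d(X_\infty)$. Then we have exact sequences
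\begin{gather}
0\to K^d\to\Hgr_d(\Xx)\to F^d\to0,\label{eq:abs}\\
0\to L^d\to\Hgr_d(X_\infty,\Xx)\to K^{d-1}\to0.\label{eq:rel}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Part (1) is Proposition~\ref{prop:pointwise}.

We drop the superscript $d$ where possible. The structure maps of $F$ are injective, so $W_F(a,b)=0$ unless $b=\top$. Hence \eqref{eq:abs} is pure. The structure maps of $L$ are surjective, so \eqref{eq:rel} is pure by the snake lemma. By Lemma~\ref{lem:pure}, the duals of both sequences split. The long exact sequence in cohomology gives
\[
(K^d)^*\cong\Coker\rho^d\cong\Ker j^{d+1},\qquad (F^d)^*\cong\Img\rho^d\cong\Coker j^d,\qquad (L^d)^*\cong\Ker\rho^d .
\]
This proves (3).

Multiplicities are additive on \eqref{eq:abs} and \eqref{eq:rel}, so for (2) it remains to locate the bars of $K$, $F$ and $L$. A module which vanishes at $a$ has no bar containing $a$. Thus no bar of $K$ contains $\pm\infty$, no bar of $F$ contains $-\infty$, and no bar of $L$ contains $\infty$. Every bar of $F$ contains $\infty$, since any other interval has a corner with $b\ne\top$. Every bar of $L$ contains $-\infty$, since $W_L(-\infty,b)\to W_L(a,b)$ is onto.

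So let $T=J\sqcup I$, where $J$ is a nonempty lower set and $I$ is a nonempty upper set. For $a\in J$ and $c\in I$ we have $W_L(a,c)=F_c/F_a$, and the definitions give
\[
V_F(\hat I_{(c,\top)})=F_c\Big/\bigcup_{s\in J}F_s\cong V_L(\hat J_{(a,c)}).
\]
Taking minima, $m_F(I)=m_L(J)$. This proves (2) in homology, and (1) transfers it to cohomology.
\end{proof}

\section{Classification}\label{sec:class}

\subsection{Counting staircases}
We use three facts about $\cG$.

\smallskip
(a) \emph{Every nonzero object contains a copy of $\kk_D$ for some staircase $D$.} Any nonzero element of any $G(x)$ generates one. Inside $\kk_D$, a nonzero element at $y$ generates $\kk_{D_y}$.

\smallskip
(b) \emph{Every nonzero subobject of $\bigoplus_i\kk_{D^i}$ contains a copy of some $\kk_{D^i_y}$.} Choose a nonzero element of the subobject with as few nonzero coordinates as possible. Say it lies at $y$ and its $i$th coordinate is nonzero. Its images under the structure maps are either zero or have the same set of nonzero coordinates. So it generates a copy of $\kk_{D^i_y}$.

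\smallskip
(c) \emph{Two injective objects which embed in each other are isomorphic.} This is Bumby's theorem \cite{Bumby}, and its proof works in $\cG$. Write $G=C\oplus G'$ and let $f:G\to G'$ be a monomorphism. The subobjects $f^nC$, $n\ge0$, are independent. Let $H\subset G'$ be an injective hull of $\bigoplus_{n\ge1}f^nC$. Then $C\oplus H$ is a hull of the isomorphic object $\bigoplus_{n\ge0}f^nC$, so $C\oplus H\cong H$. As $H$ is a summand of $G'$, we get $G\cong G'$.

\begin{Proposition}\label{prop:staircases}
Suppose that $\dim V_M(D)^*=\dim V_N(D)^*$ for every staircase $D$ which is regular for both $M$ and $N$. Then $M^*\cong N^*$.
\end{Proposition}

\begin{proof}
Call $D$ and $D'$ orthogonal if there is no $y\in D\cap D'$ with $D_y=D'_y$. Choose a maximal family $(D^i)$ of pairwise orthogonal staircases which are regular for both modules. Put $\lambda_i=\dim V_M(D^i)^*$. Let $G_i$ be the direct sum of $\lambda_i$ copies of $\kk_{D^i}$, and let $H$ be the injective hull of $\bigoplus_iG_i$. We show that $E_M\cong H$. The same argument gives $E_N\cong H$, and the result follows because $E$ is fully faithful.

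By Lemma~\ref{lem:generic}, each $G_i$ embeds in $E_M$. The images are independent. Otherwise a minimal dependence would embed a nonzero subobject of some $G_i$ in a finite direct sum of the other $G_j$. Two applications of (b) would then give $D^i_z=D^j_z$ for some $z$ and some $j\ne i$, contrary to orthogonality. Since $E_M$ is injective, $H$ embeds in $E_M$.

Conversely, choose a maximal independent family of subobjects of $E_M$, each isomorphic to some $\kk_{D^i_y}$. By (a), every nonzero subobject of $E_M$ contains a copy of some $\kk_D$ with $D$ regular for both modules. By maximality of $(D^i)$, it then contains a copy of some $\kk_{D^i_y}$. Hence the sum of our family is essential, and $E_M$ is its injective hull.

Fix $i$, and consider the members of the family of the form $\kk_{D^i_y}$. Choose an injective hull of each inside $E_M$. These hulls are independent, being essential extensions of independent subobjects. The inclusion of each member in its hull extends to a map from $\kk_{D^i}$ to that hull. The resulting maps $\kk_{D^i}\to E_M$ are nonzero and have independent images, so they are linearly independent. By \eqref{eq:hom} there are at most $\lambda_i$ of them.

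It follows that the sum of the family embeds in $\bigoplus_iG_i$, so $E_M$ embeds in $H$. Now apply (c).
\end{proof}

\subsection{Bars detect staircases}
The barcode supplies the dimensions in Proposition~\ref{prop:staircases} when $D$ is a rectangle. For other staircases it tells us which dimensions are zero.

\begin{Lemma}\label{lem:support}
Let $D$ be a staircase with apex $x$. Then $V_M(D)\ne0$ if and only if there is an interval $I$ with $m_M(I)>0$, $x\in\hat I$ and $\hat I_x\subset D$.
\end{Lemma}

\begin{proof}
If there is such an interval, then $V_M(D)$ maps onto the nonzero space $V_M(\hat I_x)$.

Conversely, let $w\in W_M(x)$ have nonzero class in $V_M(D)$. Consider the staircases $D'\subset D$ with apex $x$ for which $w$ has nonzero class in $V_M(D')$. This collection is closed under intersections of chains, because a relation expressing that $w$ vanishes involves finitely many points. By Zorn's lemma it has a minimal member $D'$.

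By minimality and Lemma~\ref{lem:calculus}(3), the class of $w$ lies in $V_M(D'_y)$ for every $y\in D'$. By Lemma~\ref{lem:calculus}(2), $D'$ is then closed under $\wedge$. So $D'=\hat I_x$ for some $I$. Since $V_M(\hat I_y)\neq0$ for all corners $y\le x$, we have $m_M(I)>0$.
\end{proof}

\begin{Proposition}\label{prop:complete}
Let $\kappa$ be an infinite cardinal with $|\kk|^\kappa=|\kk|^{\aleph_0}$, for instance $\kappa=\aleph_0$. Suppose that all $M_t$ and $N_t$ have dimension at most $\kappa$. If $\Pers(M^*)=\Pers(N^*)$, then $M^*\cong N^*$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:pointwise}, $m_M(I)^\vee=m_N(I)^\vee$ for all $I$. We check the hypothesis of Proposition~\ref{prop:staircases}. Let $D$ be regular for both modules.

If $D=\hat I_x$, regularity gives $\dim V_M(D)=m_M(I)$ and $\dim V_N(D)=m_N(I)$. So the duals have equal dimension.

Let $D$ be diffuse. By Lemma~\ref{lem:support}, the spaces $V_M(D)$ and $V_N(D)$ are both zero or both nonzero. Suppose that they are nonzero, and choose $y,z\in D$ with $y\wedge z\notin D$. Then $V_M(D)$ contains $V_M(D_y)\oplus V_M(D_z)$, and each summand has the dimension of the whole space. So $\aleph_0\le\dim V_M(D)\le\kappa$, and the same holds for $N$. Both duals therefore have dimension $|\kk|^{\aleph_0}$.
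\end{proof}

\begin{Example}
Let $M=\Hgr_0(\Ss)$ and $|\kk|\le\cc$. We check that $M^*=\Hgr^0(\Ss)$ is neither a product nor a sum of interval modules.

Suppose that $M^*\cong\prod\kk_J=(\bigoplus\kk_J)^*$. By Proposition~\ref{prop:pointwise} and \eqref{eq:count}, every $(-r,r]$ with $r\in(0,1)$ irrational occurs among the $J$. The product then has dimension at least $2^\cc$ at time $0$, whereas $\dim M_0^*=\cc$.

Next, the staircase $D=\{(s,t)\in R_{(0,1)}:s+t>0\}$ is diffuse, and $V_M(D_{(s,t)})=Z[-s,t]$ has dimension $\aleph_0$ for all $(s,t)\in D$. So $\kk_D$ embeds in $E_M$, by Lemma~\ref{lem:generic}. If $M^*$ were a sum of intervals, then $E_M$ would be a sum of objects $\kk_{\hat J}$. The argument for (b) would give a rectangle among the $D_y$, which is impossible.
\end{Example}

\subsection{Persistent cochain complexes}\label{sub:cochains}
The following takes the place of the normal form for finite filtered chain complexes used in \cite{DMV}.

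\begin{Proposition}\label{prop:formal}
For every filtered space, $\Cgr^*(\Xx)$ is a direct sum over $d$ of two-term injective resolutions of the modules $\Hgr^d(\Xx)$, placed in degrees $d$ and $d+1$.
\end{Proposition}

\begin{proof}
The modules $Z_d$ of cycles and $B_d$ of boundaries have injective structure maps. Their finitely generated submodules are therefore finite sums of the projective modules $\kk_{[a,\infty]}$. So $Z_d$ and $B_d$ are flat, and their duals are injective contravariant modules.

In particular, the sequence $0\to B_{d-1}^*\to\Cgr^d(\Xx)\to Z_d^*\to0$ splits. The coboundary is the composite $\Cgr^d(\Xx)\to Z_d^*\to B_d^*\to\Cgr^{d+1}(\Xx)$. Hence $\Cgr^*(\Xx)$ is the direct sum of the complexes $Z_d^*\to B_d^*$. Each of these maps is onto, with kernel $\Hgr^d(\Xx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}, first part]
The operation $\kappa\mapsto\kappa^\vee$ is injective on cardinals $\kappa\le\aleph_0$. So the four versions of (1) are equivalent, by Theorem~\ref{thm:duality}. Proposition~\ref{prop:complete} shows that (1) implies (2), and the converse is clear. Theorem~\ref{thm:duality}(3) shows that (2) and (3) are equivalent. Injective resolutions of isomorphic objects are chain homotopy equivalent, so (2) implies (4) by Proposition~\ref{prop:formal}. Finally, (4) implies (2) on taking cohomology.
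\end{proof}

\section{Limitations}\label{sec:limits}

\subsection{Uncountable dimensions}\label{sub:uncountable}

\begin{proof}[Proof of Theorem~\ref{thm:complete}, second part]
If $2^\kappa=\cc$, then $|\kk|^\kappa=\cc=|\kk|^{\aleph_0}$, and Proposition~\ref{prop:complete} applies. Suppose that $2^\kappa>\cc$. Replacing $\kappa$ by $\min(\kappa,\cc)$, we may choose $S\subset(0,1)$ of size $\kappa$. Put
\[
M=\bigoplus_{p<q\text{ rational}}\kk_{[p,q)},\qquad N=\bigoplus_{r\in S}\kk_{(-r,r]}.
\]
The count in Section~\ref{sub:barcodes} gives $m_M((-r,r])=\aleph_0$ for all $r\in S$.

Let $I$ be any interval, with infimum $\alpha$ and supremum $\beta$. A summand of $N$ counted at a corner $(a,b)$ of $I$ satisfies $\alpha\le-r<a$ and $\beta\le r<b$. If $\beta\ge-\alpha$, at most one $r$ qualifies. If $\beta<-\alpha$, choose a real $b$ with $\beta<b<-\alpha$, and then $a\in I$ with $a<-b$. At this corner no $r$ qualifies. So $m_N(I)$ is always finite. By \eqref{eq:count}, the bars of $N$ are just the intervals $(-r,r]$, each with multiplicity one.

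It follows that $M$ and $M\oplus N$ have the same barcode, and so do their duals. But the duals have dimensions $\cc$ and $2^\kappa$ at time $0$.

To realize either module as $\Hgr_1$, take one disc for each summand $\kk_J$, and join the discs at a boundary point. That point is present for all $t>-\infty$. The boundary circle is present in and above $J$, and the interior is present above $J$. The two filtered spaces have the same homology in all other degrees.
\end{proof}

\subsection{When homology is determined}
The next lemma is a familiar kind of decomposition result; compare \cite[Theorem 1.2]{CB}.

\begin{Lemma}\label{lem:wo}
If $T$ is well-ordered, then every $M$ is the direct sum of $m_M(I)$ copies of each $\kk_I$.
\end{Lemma}

\begin{proof}
Every interval has the form $I=[a,b)$ with $x=(a,b)\in P$. Its least corner is $x$, and $\hat I_x=\{x\}$. For each $x$, lift a basis of $V_M(\{x\})$ to $W_M(x)=\Hom(\kk_I,M)$. This defines a map $N\to M$ from the stated direct sum, which induces isomorphisms $V_N(\{x\})\to V_M(\{x\})$.

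The poset $P$ is well-founded, so induction on $x$ shows that $W_N(x)\to W_M(x)$ is onto. Thus $N\to M$ and its kernel $N'$ form a pure sequence. By Lemma~\ref{lem:pure}, $V_{N'}(\{x\})=0$ for all $x$. A second induction gives $W_{N'}=0$, so $N'=0$.
\end{proof}

\begin{Proposition}\label{prop:split}
If $[a,\infty]$ is well-ordered for every $a>-\infty$, then \eqref{eq:rel} splits. If $T$ is arbitrary and $\Hgr_d(\Xx)$ is q-tame, then \eqref{eq:abs} and \eqref{eq:rel} both split.
\end{Proposition}

\begin{proof}
Under either hypothesis, $\{F_t:t\in U\}$ has a least member whenever $U$ is a nonempty subset of some $[a,\infty]$ with $a>-\infty$. In the q-tame case this is because $F_t$ is finite-dimensional for $t<\infty$. If $U$ is also an upper set, then any map $\kk_U\to L$ is given by a single vector of $\Hgr_d(X_\infty)$, and so it extends to $\kk_{[a,\infty]}$. By Baer's criterion, $L$ is injective as a module over $T\setminus\{-\infty\}$. So \eqref{eq:rel} has a section there. The section extends to $T$ because $K^{d-1}$ vanishes at $-\infty$.

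Now let $\Hgr_d(\Xx)$ be q-tame. The subspaces $F_t$ are well-ordered by inclusion, so $\Hgr_d(X_\infty)$ has a basis containing a basis of each $F_t$. To split \eqref{eq:abs}, we must lift each basis vector $v$ compatibly over $U=\{t:v\in F_t\}$. This is immediate if $U$ has a least element.

Otherwise, let $S_t\subset\Hgr_d(X_t)$ be the preimage of $v$, for $t\in U$. The images in $S_t$ of the $S_s$, for $s<t$ in $U$, are nested nonempty affine spaces of finite dimension. They stabilize to some $S'_t$ as $s$ decreases, and the maps $S'_s\to S'_t$ are onto. If the dimensions of the $S'_t$ are bounded, these maps are bijective on a nonempty initial segment of $U$. If not, $U$ has a coinitial decreasing sequence, along which we lift successively. In both cases we obtain a compatible family.
\end{proof}

The pieces $K$, $F$ and $L$ can be read off from either homology module. So absolute and relative homology do determine each other among filtered spaces with q-tame absolute homology.

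\subsection{Counterexamples}\label{sub:counter}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
Part (1) follows from Theorem~\ref{thm:duality}(3), since each homology module determines its dual. The condition in (2) is sufficient by Proposition~\ref{prop:split}. If $T$ is well-ordered, each homology module is determined by its barcode, by Lemma~\ref{lem:wo}. By Theorem~\ref{thm:duality}, that barcode is determined by the other homology module, and in countable type also by either cohomology module. It remains to prove that the conditions are necessary.

Suppose that $\infty>t_1>t_2>\cdots$ in $T$, and let $U=\{t:t\ge t_n\text{ for some }n\}$. For $r=0,1,2$ define a filtered set $\Sigma^r$ as follows. It has elements $e_n$, present for $t\ge t_n$, and $r$ further elements, present exactly on $U$. Let $N^r$ be the module of linear combinations of elements of $\Sigma^r_t$ whose coefficients sum to zero. Then $N^0$ has the basis $e_n-e_{n+1}$, and $N^1$ has the basis $e_n-e$, where $e$ is the extra element. Hence
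\[
N^0\cong N^1\cong\bigoplus_n\kk_{[t_n,\infty]},\qquad N^2\cong N^1\oplus\kk_U .
\]

Let $\Yy^r$ consist of the discrete spaces $\Sigma^r_t$ for $t<\infty$, with total space the cone on $\Sigma^r_\infty$. Its relative homology is $\kk_{T\setminus U}$ in degree $0$. In degree $1$ it is $N^r$, with the value at $\infty$ replaced by zero. So $\Yy^0$ and $\Yy^1$ have isomorphic relative homology. On the other hand,
\[
\dim\varprojlim_{t\in U}\Hgr_0(Y^r_t)=r .
\]
Thus relative homology does not determine absolute homology.

Next, put $U'=U\setminus\{\infty\}$. We have
\[
\Hgr_0(\Yy^1)\cong\kk_U\oplus\bigoplus_n\kk_{[t_n,\infty)},\qquad
\Hgr_0(\Yy^2)\cong\Hgr_0(\Yy^1)\oplus\kk_{U'} .
\]
Infinitely many summands $\kk_{[t_n,\infty)}$ are counted at every corner of $U'$. So $U'$ has multiplicity $\aleph_0$ in both modules, and their barcodes agree. By Theorem~\ref{thm:complete}, $\Yy^1$ and $\Yy^2$ have isomorphic absolute and relative cohomology. We have just seen that their absolute homology differs. Their relative homology differs too, since $\varprojlim_UN^1=0$ and $\varprojlim_UN^2\cong\kk$. So neither cohomology module determines either homology module. This completes (3).

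Finally, suppose that the $t_n$ can be chosen above some $a>-\infty$. Let $\Gg^r$ be empty before $a$. For $t\ge a$, let $G^r_t$ be the graph with two vertices, joined by one edge for each element of $\Sigma^r_t$. Then $\Hgr_0(\Gg^r)$ does not depend on $r$, and $\Hgr_1(\Gg^r)=N^r$. So $\Gg^0$ and $\Gg^1$ have isomorphic absolute homology. For $t\ge a$, the space $\Hgr_1(G^r_\infty,G^r_t)$ has as a basis the edges not yet present. The classes at time $a$ which vanish at every $t\in U$ therefore form a space of dimension $r$. So the relative homology of $\Gg^0$ and $\Gg^1$ differs, which completes (2).
\end{proof}

\begin{Remark}
The modules $\Hgr_0(\Yy^1)$ and $\Hgr_0(\Yy^2)$ are direct sums of intervals with isomorphic duals, and $\kk_{U'}$ is a summand of only one of them. So the list of summands of a homology module cannot be recovered from its cohomology. This is why our homology barcode includes limit bars.
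\end{Remark}

\bigskip
\noindent{\bf Conclusion.} The relations between the four barcodes need no finiteness hypothesis, and neither does the equivalence of absolute and relative cohomology. For a filtration of countable type, the barcode holds exactly the information in persistent cohomology. Persistent homology can hold more, unless the index set is well-ordered.

\end{document}
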